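# TWO CRITERIA FOR KOSZULNESS OF OPERADS

Claude

*Autonomous unpublished manuscript*

**Table of Contents**

0. Introduction.
1. Families of subspaces.
2. The second functional equation.
3. Exactness in large arities.
4. Counterexamples and questions.

## 0. Introduction.

**(0.1)** Ginzburg and Kapranov proved that a quadratic operad $\mathcal P$ is Koszul if and only if its Koszul complexes $K_{\mathcal P}(n)$ are exact for all $n\ge2$ [GK, Theorem 4.1.13]. We sharpen this criterion in two independent directions. First, we replace exactness by two identities between generating series. Second, we show that Koszulness can be recognized from large arities alone.

The ground field $k$ has characteristic $0$. A *quadratic operad* has $\mathcal P(1)=k$, a finite-dimensional space $E$ of binary generators, and a space $R$ of relations in arity $3$. Its quadratic dual is denoted by $\mathcal P^!$.

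**(0.2)** Put $g_{\mathcal P}(x)=\sum\dim\mathcal P(n)\,x^n/n!$. A Koszul operad satisfies the functional equation $g_{\mathcal P}(-g_{\mathcal P^!}(-x))=x$, see [GK, 4.1.4]. The converse is false, and the pair $(g_{\mathcal P},g_{\mathcal P^!})$ does not even determine whether $\mathcal P$ is Koszul [Do, Theorem 4.1]. We show that one more series and one more equation are enough.

Let $W(n)$ be the span of the binary trees with $n$ labelled leaves whose vertices are decorated by $E$ and placed on distinct levels. Each pair of adjacent levels gives a subspace of relations in $W(n)$, see (2.2.1). Let $e(n)$ be the dimension of the algebra of linear operators on $W(n)$ which preserve all these subspaces, and put
$$e_{\mathcal P}(t)=\sum_{n\ge1}e(n)\frac{t^n}{(n!)^2}.$$
For a series in $x,y$, we write $\operatorname{Diag}$ for the sum of its terms of the form $c\,x^ny^n$.

**Theorem A.** *A quadratic operad $\mathcal P$ is Koszul if and only if*
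$$g_{\mathcal P}\bigl(-g_{\mathcal P^!}(-x)\bigr)=x\qquad\text{and}\qquad \operatorname{Diag}\ e_{\mathcal P}\bigl(-g_{\mathcal P}(x)\,g_{\mathcal P^!}(-y)\bigr)=xy .$$
*Suppose that the first equation holds and that $n\ge2$ is the least arity in which $K_{\mathcal P}(n)$ is not exact. Then the left side of the second equation is*
$$xy+\frac12\sum_i\bigl(\dim H_iK_{\mathcal P}(n)\bigr)^2\,\frac{(xy)^n}{(n!)^2}+\text{higher terms}.$$

Thus the first equation sees the alternating sum of the Betti numbers, and the second sees the sum of their squares. The same argument shows that a quadratic associative algebra $A$ is Koszul if and only if $A$ and Manin's bialgebra $A^!\bullet A$ are both numerically Koszul (Corollary 1.2.3).

**(0.3)** Let $\mathbf D(\mathcal P)$ be the dual $dg$-operad of [GK, 3.2.12]. We call a complex *pure* if its homology is concentrated in degree $0$. Consider four conditions on an arity $m\ge2$:

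- $(D)$ $\mathbf D(\mathcal P)(m)$ is pure;
- $(D^!)$ $\mathbf D(\mathcal P^!)(m)$ is pure;
- $(K)$ $K_{\mathcal P}(m)$ is exact;
- $(K^!)$ $K_{\mathcal P^!}(m)$ is exact.

By [GK], each of them, imposed for all $m$, is equivalent to Koszulness.

**Theorem B.** *Choose any two of the four conditions, other than the pair $(K),(K^!)$. Let $n\ge2$. If the two chosen conditions hold for $n<m\le n^3$, then all four hold for $2\le m\le n^3$. In particular, if they hold for all sufficiently large $m$, then $\mathcal P$ is Koszul.*

The list of five pairs is complete: the last assertion is false for the sixth pair, and for each condition taken alone.

**(0.4)** Chapter 1 is linear algebra. It proves a formula for the sum of the squares of the Betti numbers of a family of subspaces. In Chapter 2 we apply this formula to levelled trees and obtain Theorem A. Chapter 3 proves Theorem B, and uses from the preceding chapters only the conventions of §2.1. Chapter 4 shows which hypotheses cannot be removed and states what remains open.

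**(0.5)** Non-Koszul algebras satisfying the Hilbert series identity were found by Positselski [Po] and Roos [Ro]. Piontkovski [Pi] showed that the series of $A$ and $A^!$ do not decide Koszulness, and Dotsenko [Do] transferred this to operads. See also [DMR] for the limits of the positivity test. The black product and the bialgebra $A^!\bullet A$ are due to Manin [Man]. Manin products of operads do not preserve Koszulness [Va], which is why we work with levelled trees.

The description of Koszul algebras by distributive families is due to Backelin [Ba]. The passage from an operad to its category of forests comes from [GK, 4.1.14], and levelled trees are used systematically by Fresse [F]. A commutative relative of Theorem B is the theorem of Avramov and Peeva [AP] that finite regularity of the residue field forces Koszulness. Our proof adapts the socle argument familiar from the Auslander–Buchsbaum formula.

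## 1. FAMILIES OF SUBSPACES

### 1.1. Distributivity and the Koszul complex.

**(1.1.1)** In this chapter the field is arbitrary. Let $X_1,\dots,X_N$ be subspaces of a finite-dimensional space $W$. Put $[t]=\{1,\dots,t\}$, which is empty for $t\le0$. For $I\subset[N]$ put
$$X_I=\bigcap_{i\in I}X_i,\qquad S_I=\sum_{i\in I}X_i,$$
so that $X_\emptyset=W$ and $S_\emptyset=0$.

The family is *distributive* if some basis of $W$ contains a basis of each $X_i$. It is *almost distributive* if it becomes distributive whenever one subspace is omitted. Both properties pass to the family of annihilators in $W^*$. The *tensor product* $(W\otimes W';\,X_i\otimes W',\,W\otimes X'_j)$ of two distributive families is distributive.

The *Koszul complex* of the family has terms
$$K_t=X_{[t-1]}\big/\bigl(X_{[t-1]}\cap S_{[N]\setminus[t]}\bigr),\qquad 0\le t\le N+1,$$
and its differential $K_{t+1}\to K_t$ is induced by the identity of $W$. It is clearly exact at $K_{N+1}$ and $K_N$. We use the following known fact [PP, Chapter 1, Proposition 7.2].

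**(1.1.2) Proposition.** *An almost distributive family is distributive if and only if its Koszul complex is exact.*

**(1.1.3)** Let $V$ be the chain complex with $V_p=\bigoplus_{|J|=p}X_J$, whose differential is the alternating sum of the inclusions. For $I\subset[N]$, the summands with $J\subset I$ form a subcomplex $V(I)$, and $H_0V(I)=W/S_I$.

If the subfamily indexed by $I$ is distributive, then $V(I)$ is pure. Indeed, an adapted basis reduces this to the case $\dim W=1$. In that case $V(I)$ is the augmented chain complex of a simplex, possibly empty.

**(1.1.4) Lemma.** *For an almost distributive family, $H_0K=H_1K=0$, and $H_{j+1}K\cong H_jV$ for $j\ge1$.*

*Proof:* Filter $V$ by the largest $t$ such that $[t]\subset J$. For $t<N$, the $t$-th quotient is the complex (1.1.3) of the family $(X_{[t]}\cap X_i)_{i\ge t+2}$ in $X_{[t]}$, shifted by $t$. This family does not involve $X_{t+1}$, so it is distributive. Hence the quotient has homology $K_{t+1}$, placed in degree $t$. The same conclusion is obvious for $t=N$.

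The connecting maps are induced, up to sign, by the inclusions. So $H(V)$ is the homology of the complex $K_{N+1}\to\dots\to K_1$, with $K_1$ in degree $0$. Since $H_0V=K_0$, the lemma follows. ∎

### 1.2. The sum of squares formula.

**(1.2.1) Lemma.** *Let $N\ge2$, and let $G$ be a finite-dimensional chain complex in non-negative degrees. Suppose that $G=\bigoplus_{J\subset[N]}G^J$ as a graded space, and that:*

*(i) each $G(I)=\bigoplus_{J\subset I}G^J$ is a subcomplex, which is pure if $I\ne[N]$;*

*(ii) $G^{[N]}$ lies in degrees $\ge N$.*

*Form the cochain complex $U^p=\bigoplus_{|I|=p}H_0G(I)$, with the alternating sum of the natural maps as differential. Then $H^pU\cong H_{N-1-p}G$ for $1\le p\le N-2$, and $H^pU=0$ for $p\ge N-1$.*

*Proof:* Consider the double complex with terms $\bigoplus_{|I|=p}G(I)_q$, placed in total cohomological degree $p-q$. In the direction of $p$, the copies of a fixed $G^J$ form an exact complex unless $J=[N]$. So the cohomology in this direction is $G^{[N]}$, in the column $p=N$. By (ii), the total cohomology vanishes in positive degrees.

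Now take homology in the direction of $q$ first. By (i), the second page consists of the groups $H^pU$ in the row $q=0$ and the groups $H_qG$, $q\ge1$, in the column $p=N$. The only possible further differentials are
$$H^pU\to H_{N-1-p}G,\qquad p\le N-2.$$
All terms of positive total degree must disappear, which gives the assertion. ∎

We attach to a family the numbers
$$a=\dim W/S_{[N]},\qquad b=\dim X_{[N]},\qquad \chi=\sum_t(-1)^t\dim K_t,$$
$$e=\dim\{\varphi\in\operatorname{End}W:\ \varphi X_i\subset X_i\text{ for all }i\},\qquad \sigma=\sum_{I\subset[N]}(-1)^{|I|}\dim X_I\cdot\dim W/S_I .$$

**(1.2.2) Theorem.** *For an almost distributive family,*
$$\sum_t(\dim H_tK)^2=2(e-\sigma)+\chi^2-2\bigl(a-(-1)^Nb\bigr)\chi .$$

*Proof:* For $N\le1$ the complex $K$ is exact and $e=\sigma$. Let $N\ge2$, and put $h_j=\dim H_jV$ for $j\ge1$. By (1.1.1) and Lemma 1.1.4, we have $h_j=0$ for $j\ge N-1$, the left side of the formula is $\sum h_j^2$, and $\chi=-\sum(-1)^jh_j$.

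Let $V'$ be the complex (1.1.3) of the family of annihilators. Its summands are $(W/S_J)^*$, so it is dual to the complex $U$ which Lemma 1.2.1 attaches to $G=V$. Therefore
$$\dim H_0V'=b,\qquad \dim H_pV'=h_{N-1-p}\quad(1\le p\le N-2).$$

Next take $G=V\otimes V'$. Let $G^J$ be the sum of the spaces $X_{J_1}\otimes(W/S_{J_2})^*$ with $J_1\cup J_2=J$. Condition (ii) of Lemma 1.2.1 holds because $|J_1|+|J_2|\ge|J|$. Condition (i) holds because $G(I)=V(I)\otimes V'(I)$. Moreover,
$$H_0G(I)=\operatorname{Hom}(X_I,W/S_I).$$
So the corresponding complex $U$ has Euler characteristic $\sigma$. Its group $H^0$ is the kernel of $\operatorname{End}W\to\bigoplus_i\operatorname{Hom}(X_i,W/X_i)$, which has dimension $e$. Lemma 1.2.1 and the Künneth formula now give
$$\sigma-e=\sum_{q=1}^{N-2}(-1)^{N-1-q}\Bigl(b\,h_q+a\,h_{N-1-q}+\sum_{\substack{j+p=q\\ j,p\ge1}}h_jh_{N-1-p}\Bigr).$$
The first two terms contribute $(-1)^Nb\chi-a\chi$. In the third, put $l=N-1-p$. The inequality $q\le N-2$ becomes $j<l$, and the contribution is
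$$\sum_{j<l}(-1)^{l-j}h_jh_l=\tfrac12\Bigl(\chi^2-\sum_jh_j^2\Bigr).$$
Solving for $\sum h_j^2$ proves the theorem. ∎

A finitely generated quadratic algebra $A$ is called *numerically Koszul* if the Hilbert series satisfy $A(t)A^!(-t)=1$. If $A$ has relations $R\subset A_1^{\otimes2}$, then $A^!\bullet A$ has generators $A_1^*\otimes A_1$ and relations $R^\perp\otimes R$. Its quadratic dual is the Segre product $\bigoplus_n A_n\otimes A^!_n$, see [PP, Chapter 3].

**(1.2.3) Corollary.** *The algebra $A$ is Koszul if and only if $A$ and $A^!\bullet A$ are numerically Koszul.*

*Proof:* Consider the family of the $n-1$ shifts of $R$ in $W=A_1^{\otimes n}$, with its invariants $\chi_n,e_n,\sigma_n$. Its Koszul complex is the degree $n$ part of the Koszul complex of $A$. So $A$ is numerically Koszul exactly when $\chi_n=0$ for all $n\ge1$.

The space $(A^!\bullet A)_n=(W^*\otimes W)/\sum X_i^\perp\otimes X_i$ has dimension $e_n$. Indexing the subsets $I$ by compositions of $n$, we find
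$$1+\sum_{n\ge1}\sigma_nt^n=\Bigl(\sum_{n\ge0}\dim A_n\dim A^!_n\,(-t)^n\Bigr)^{-1}.$$
So $A^!\bullet A$ is numerically Koszul exactly when $e_n=\sigma_n$ for all $n$.

Omitting $X_i$ leaves the tensor product of the families of degrees $i$ and $n-i$. By Proposition 1.1.2 and induction, the $n$-th family is almost distributive if the Koszul complex is exact in degrees $1,\dots,n-1$. Both implications now follow from Theorem 1.2.2, by induction on $n$. ∎

## 2. THE SECOND FUNCTIONAL EQUATION

### 2.1. Conventions.

**(2.1.1)** We use homological grading and the language of twisting morphisms [LV, Chapters 6, 7]. A *collection* $M$ consists of finite-dimensional complexes of $\Sigma_n$-modules $M(n)$, $n\ge1$. We also regard it as a functor on finite sets and bijections. The composition of collections is denoted by $\circ$, and its unit by $\mathbf 1$. In characteristic $0$ one has $H(M\circ M')=H(M)\circ H(M')$. We put
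$$M(n,m)=\bigoplus_\pi\ \bigotimes_{B\in\pi}M(B),$$
where $\pi$ runs over the partitions of $[n]$ into $m$ blocks.

**(2.1.2)** Fix a quadratic operad $\mathcal P$, and let $\mathcal C$ be its Koszul dual cooperad. Let $sE$ be $E$ placed in degree $1$. The space $\mathcal C(n)$ consists of the sums of binary $n$-trees decorated by $sE$ which satisfy the following condition. For every tree with one ternary vertex, all others being binary, the components on its three binary refinements form an element of $s^2R$ tensored with the decorations of the other vertices. Thus $\mathcal C(n)$ lies in degree $n-1$ and has dimension $\dim\mathcal P^!(n)$.

The canonical twisting morphism $\kappa:\mathcal C\to\mathcal P$ gives two complexes
$$K=\mathcal P\circ_\kappa\mathcal C,\qquad L=\mathcal C\circ_\kappa\mathcal P .$$
The differential of $K$ detaches the root vertex of one of the factors $\mathcal C$ and composes it with the factor $\mathcal P$. The complex $K(n)$ is the Koszul complex $K_{\mathcal P}(n)$.

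The complex $L(n)$ is the multilinear part of the chain complex of the free $\mathcal P$-algebra on $n$ generators. Up to a shift and a twist by the sign representation, it is dual to $K_{\mathcal P^!}(n)$.

### 2.2. Levelled forests.

**(2.2.1)** Let $1\le m\le n$. Consider the chains $\pi_n,\pi_{n-1},\dots,\pi_m$ of partitions of $[n]$ in which $\pi_r$ has $r$ blocks and each step merges two blocks. Such a chain is the same as a forest of $m$ binary trees together with a *levelling*. By this we mean a total order on the vertices in which each vertex precedes the vertex receiving its output.

Let $W(n,m)$ be the direct sum, over all chains, of the tensor products of the spaces $E$ attached to the merged pairs. We write $W(n)=W(n,1)$. Cutting the chains at $\pi_r$, and numbering the blocks of each $\pi_r$, we get
$$W(n,m)\cong W(n,r)\otimes W(r,m).\tag{2.2.2}$$

Let $R_r$ be the kernel of the evaluation map $W(r+1,r-1)\to\mathcal P(r+1,r-1)$. It is a direct sum over the partitions of $[r+1]$ into $r-1$ blocks, with summands of two kinds:

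(i) for a partition with two blocks of size $2$, the span of the differences between the two levellings of a decorated forest;

(ii) for a partition with one block of size $3$, a copy of $R$.

For $m<r<n$ put
$$X_r=W(n,r+1)\otimes R_r\otimes W(r-1,m)\subset W(n,m).$$
This subspace does not depend on the numberings of the blocks. We regard $W(n,m)$ as a family of subspaces, taken in the order $X_{n-1},\dots,X_{m+1}$. If $X_r$ is omitted, then (2.2.2) identifies the remaining family with the tensor product of the families $W(n,r)$ and $W(r,m)$.

**(2.2.3) Lemma.** *For $m<n$, the family $W(n,m)$ has the following properties.*

*a) $W(n,m)/\sum X_r\cong\mathcal P(n,m)$.*

*b) $\bigcap X_r\cong\mathcal C(n,m)$.*

*c) Its Koszul complex is $K(n,m)=\bigoplus_\pi\bigotimes_{B\in\pi}K(B)$.*

*Proof:* Any two levellings of a forest are connected by transpositions of consecutive incomparable vertices. So the relations (i) forget the levelling, after which the relations (ii) span the consequences of $R$. This proves a).

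b) Given a forest decorated by $sE$ and a levelling of it, arrange the decorations from last to first according to the sign rule, and erase the symbols $s$. Summing over the levellings defines an embedding $\alpha$ of the space of such decorated forests into $W(n,m)$.

Membership in $X_r$ is tested separately for each choice of the partitions other than $\pi_r$. The tests of kind (i) say that transposing two consecutive incomparable vertices changes the sign. Together they describe the image of $\alpha$. A test of kind (ii) concerns a levelled forest with one ternary vertex. In its three refinements the two new vertices occupy the same two consecutive positions, and the other vertices keep their positions. On the image of $\alpha$ this test is therefore the condition of (2.1.2). Every forest with one ternary vertex has a levelling, so all these conditions occur.

c) Put $r=n-t$. By (2.2.2), a) and b), the $t$-th term of the Koszul complex of the family is $\mathcal C(n,r)\otimes\mathcal P(r,m)$. This is the degree $t$ part of $K(n,m)$. The differential is given by the inclusion
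$$\mathcal C(n,r)\subset\mathcal C(n,r+1)\otimes W(r+1,r),$$
followed by the composition $W(r+1,r)\otimes\mathcal P(r,m)\to\mathcal P(r+1,m)$.

The inclusion groups the levellings according to their last vertex. That vertex is the root of one of the trees, and its decoration is moved to the front according to the sign rule. This is the differential of the tensor product of the complexes $K(B)$. ∎

**(2.2.4) Lemma.** *Suppose that $K(j)$ is exact for $2\le j<n$. Then $W(j)$ is distributive for $j<n$, and $W(n)$ is almost distributive.*

*Proof:* We show by induction on $j-m$ that $W(j,m)$ is distributive whenever $m\le j\le n$ and $(j,m)\ne(n,1)$. The case $j=m$ is trivial. For $j>m$, the family is almost distributive by (2.2.2) and the induction hypothesis.

In a partition of $[j]$ into $m$ blocks, some block has at least two elements, and every block has fewer than $n$. So $K(j,m)$ is exact, and Proposition 1.1.2 applies. The assertion about $W(n)$ follows from (2.2.2) in the same way. ∎

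### 2.3. Proof of Theorem A.

**(2.3.1)** Put $p(n,m)=\dim\mathcal P(n,m)$ and $q(n,m)=\dim\mathcal C(n,m)$. These are the coefficients of $x^n/n!$ in $g_{\mathcal P}^m/m!$ and in $g_{\mathcal P^!}^m/m!$. Define
$$\chi(n)=\sum_{m=1}^n(-1)^{n-m}q(n,m)\dim\mathcal P(m),\qquad \delta(n)=\sum_{m=1}^n(-1)^{n-m}p(n,m)\,q(n,m)\,e(m).$$
Then $\chi(n)$ is the Euler characteristic of $K(n)$, and $\chi(1)=\delta(1)=1$. The left sides of the two equations of Theorem A are
$$\sum_n\chi(n)\frac{x^n}{n!}\qquad\text{and}\qquad\sum_n\delta(n)\frac{(xy)^n}{(n!)^2}.$$

**(2.3.2) Theorem.** *Let $n\ge2$, and suppose that $K(j)$ is exact for $2\le j<n$. Then*
$$\sum_i\bigl(\dim H_iK(n)\bigr)^2=2\delta(n)+\chi(n)^2-2\bigl(\dim\mathcal P(n)-(-1)^n\dim\mathcal P^!(n)\bigr)\chi(n).$$

*Proof:* Let $\sigma(j)$ be the invariant $\sigma$ of the family $W(j)$. A subset of $\{2,\dots,n-1\}$ is determined by its complement, which we write as $n=r_0>r_1>\dots>r_l=1$ after adding the two ends. By (2.2.2) and Lemma 2.2.3,
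$$\sigma(n)=\sum_{n=r_0>\dots>r_l=1}(-1)^{n-1-l}\prod_{i=1}^lp(r_{i-1},r_i)\,q(r_{i-1},r_i).$$
Grouping the terms according to $m=r_1$, we get
$$\sum_{m=1}^n(-1)^{n-m}p(n,m)\,q(n,m)\,\sigma(m)=0.$$
For $m<n$ the family $W(m)$ is distributive, so $e(m)=\sigma(m)$ by Theorem 1.2.2. Hence $\delta(n)=e(n)-\sigma(n)$. It remains to apply Theorem 1.2.2 to the almost distributive family $W(n)$, for which $N=n-2$. ∎

**(2.3.3)** If $\mathcal P$ is Koszul, then $K(n)$ is exact for all $n\ge2$. So $\chi(n)=0$, and Theorem 2.3.2 gives $\delta(n)=0$.

Conversely, suppose that $\chi(n)=0$ for all $n\ge2$, and let $n\geq 2$ be the least arity in which $K(n)$ is not exact. Theorem 2.3.2 gives $\delta(j)=0$ for $2\le j<n$, and
$$\delta(n)=\tfrac12\sum_i\bigl(\dim H_iK(n)\bigr)^2>0 .$$
This proves Theorem A. ∎

**(2.3.4) Example.** For the commutative operad, $p$ and $q$ are the Stirling numbers of the second and first kinds. The second equation gives $e(n)=1,1,7,181$ for $n=1,2,3,4$.

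The last value can be checked directly. The space $W(4)$ has dimension $18$, and its two subspaces have dimensions $11$ and $12$ and meet in dimension $6$. Counting the possible images of the vectors of an adapted basis gives
$$e(4)=1\cdot18+5\cdot11+6\cdot12+6\cdot6=181.$$

## 3. EXACTNESS IN LARGE ARITIES

### 3.1. Two spectral sequences.

**(3.1.1)** Let $\mathcal Q=\Omega\mathcal C$ be the cobar construction of $\mathcal C$. This is the operad $\mathbf D(\mathcal P^!)$ in homological grading. It lies in non-negative degrees, and $H_0\mathcal Q=\mathcal P$.

Let $\mathcal B$ be the bar construction of $\mathcal P$. The complex $\mathcal B(m)$ lies in degrees $\le m-1$, and $\mathcal C(m)$ is its space of cycles of degree $m-1$. Up to a shift and a sign twist, $\mathcal B(m)$ is dual to $\mathbf D(\mathcal P)(m)$. So condition $(D)$ says that $(\mathcal B/\mathcal C)(m)$ is exact.

For the universal twisting morphisms $\iota:\mathcal C\to\mathcal Q$ and $\pi:\mathcal B\to\mathcal P$, each of the complexes
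$$\mathcal Q\circ_\iota\mathcal C,\qquad \mathcal C\circ_\iota\mathcal Q,\qquad \mathcal B\circ_\pi\mathcal P$$
has homology $\mathbf 1$. This holds whether or not $\mathcal P$ is Koszul [LV, §6.5].

**(3.1.2)** Let $M$ be a right and $M'$ a left $dg$-module over $\mathcal Q$. We write $T(M,M')=M\circ_\iota\mathcal C\circ_\iota M'$ for the two-sided twisted composition, cf. [F]. Besides the internal differentials, it has two twisting terms. One raises the arity of the factor $M$, and the other lowers the number of factors $M'$.

Filtering by either of these two numbers gives a spectral sequence converging to $HT(M,M')$. Their first pages are, respectively,
$$\text{(I)}\quad H(M)\circ H(\mathcal C\circ_\iota M'),\qquad\qquad \text{(II)}\quad H(M\circ_\iota\mathcal C)\circ H(M').$$
Both filtrations are finite in each arity and natural in $M$ and $M'$. By (I), the complex $T(\mathcal P,\mathcal Q)$ is pure. By (II), the complex $T(\mathcal Q,\mathcal P)=\mathcal Q\circ_\iota L$ is pure.

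### 3.2. The top homology of the cobar construction.

**(3.2.1)** Throughout this section we fix integers $\nu\ge n\ge2$. We assume that $\mathcal Q(m)$ is pure for $n<m\le\nu$, but is not pure for some $m\le n$. All collections are considered in arities $\le\nu$ only.

Let $s>0$ be the largest degree in which $H\mathcal Q$ is non-zero. Let $\ell\le n$ be the largest arity with $H_s\mathcal Q(\ell)\neq0$. We regard $Z=H_s\mathcal Q(\ell)$ as a collection concentrated in arity $\ell$ and degree $s$.

For a complex, let $\tau_{\ge s}$ denote the subcomplex formed by the cycles of degree $s$ and all elements of higher degree. Put
$$\mathcal J(m)=\tau_{\ge s+1}\mathcal Q(m)\quad(m<\ell),\qquad \mathcal J(m)=\tau_{\ge s}\mathcal Q(m)\quad(m\ge\ell).$$
Composition in $\mathcal Q$ lowers neither degree nor arity, and all elements of degree $0$ are cycles. Therefore $\mathcal J$ is a two-sided $dg$-ideal. By construction $H\mathcal J=Z$, and the map $H\mathcal J\to H\mathcal Q$ is injective.

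We shall use the fact that the composition of two non-zero collections is non-zero. Indeed, $\Sigma_m$ acts freely on the ordered partitions of a set into $m$ non-empty blocks.

**(3.2.2) Proposition.** *If $\nu\ge n^2$, then $K(m)$ fails to be exact for some $m$ with $n<m\le n^2$.*

*Proof:* Suppose the contrary. Among the pairs $(d,m)$ with $m\le n$ and $H_dK(m)\ne0$, choose one for which $d+ms$ is maximal. Such pairs exist, since $K(1)=k$. We compare the spectral sequences (II) of $T(\mathcal P,\mathcal J)$ and $T(\mathcal P,\mathcal Q)$ in arity $m\ell\le n^2$.

For $T(\mathcal P,\mathcal J)$, the first page is $HK\circ Z$. In arity $m\ell$ it consists of terms with exactly $m$ factors $Z$, so all its differentials vanish. Its part of degree $d+ms$ is non-zero.

This part embeds into the first page $HK\circ H\mathcal Q$ for $T(\mathcal P,\mathcal Q)$, and its image consists of permanent cycles. By the choice of $(d,m)$, the latter page vanishes in degrees greater than $d+ms$. So no differential can hit the image. Thus $T(\mathcal P,\mathcal Q)$ has homology in degree $d+ms>0$, contrary to (3.1.2). ∎

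**(3.2.3) Proposition.** *Among the pairs $(t,m)$ with $m\le\nu$ and $H_tL(m)\ne0$, choose any one for which $t/m$ is maximal. Then $mn>\nu$.*

*Proof:* Suppose that $mn\le\nu$. Put $\lambda=t/m$, and regard $Y=H_tL(m)$ as a collection concentrated in arity $m$ and degree $t$. Give $\mathcal Q\circ Y$ the differential induced by that of $\mathcal Q$. We first construct a morphism of left $dg$-modules
$$f:\ T(\mathcal Q,\mathcal P)=\mathcal Q\circ_\iota L\longrightarrow\mathcal Q\circ Y .$$

Such a morphism is determined by its restriction $\varphi$ to the generators $L$. On $L(r)$, the differential of the source is $d_L+\theta$, where $\theta$ takes values in the submodule generated by the $L(r')$ with $r'<r$. We must solve
$$d\varphi-\varphi d_L=f\theta$$
by induction on $r$.

For $r<m$ put $\varphi=0$. For $r=m$ take an equivariant chain map $L(m)\to Y$ which induces the identity on $H_t$. It exists by Maschke's theorem.

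For $r>m$ the map $f\theta$ is already defined. Since the differential of the source has square zero, $f\theta$ is a cycle of degree $-1$ in the complex $\operatorname{Hom}_{\Sigma_r}(L(r),(\mathcal Q\circ Y)(r))$. It is a boundary provided that the induced maps
$$H_iL(r)\to H_{i-1}(\mathcal Q\circ Y)(r)$$
vanish. If $i>\lambda r$, the source is zero by the choice of $\lambda$. If $i\le\lambda r$, the target is zero, because $(\mathcal Q\circ Y)(r)$ lies in degrees $\ge\lambda r$. So $f$ exists.

Applying the functor $\mathcal J\circ_{\mathcal Q}-$ to $f$, we obtain a commutative square
$$\begin{matrix}T(\mathcal J,\mathcal P)&\longrightarrow&\mathcal J\circ Y\\ \downarrow&&\downarrow\\ T(\mathcal Q,\mathcal P)&\longrightarrow&\mathcal Q\circ Y .\end{matrix}$$
Filter the two upper complexes by the arity of the factor $\mathcal J$. The upper arrow respects these filtrations. On the first pages it is the map $Z\circ HL\to Z\circ Y$ induced by the projection $HL\to Y$. Both pages lie in the single filtration degree $\ell$. Hence the upper arrow is surjective in homology.

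The right arrow is injective in homology. So $HT(\mathcal Q,\mathcal P)\to H(\mathcal Q\circ Y)$ has $Z\circ Y$ in its image. This collection is non-zero, and lies in arity $\ell m\le\nu$ and degree $s+\ell t>0$. This contradicts the purity of $T(\mathcal Q,\mathcal P)$. ∎

### 3.3. Proof of Theorem B.

**(3.3.1)** We need two observations about $L$. First, there is an exact sequence of complexes
$$0\to L\to\mathcal B\circ_\pi\mathcal P\to(\mathcal B/\mathcal C)\circ\mathcal P\to0 .\tag{3.3.2}$$
The middle term is exact in arities $\ge2$. Filtering the last term by the arity of its first factor gives a spectral sequence with first page $H(\mathcal B/\mathcal C)\circ\mathcal P$.

Second, if $n_0$ is the least arity in which $\mathcal Q$ is not pure, then
$$H_{j+1}L(n_0)\cong H_j\mathcal Q(n_0),\qquad j\ge1.\tag{3.3.3}$$
To see this, filter the kernel of $(\mathcal C\circ_\iota\mathcal Q)(n_0)\to L(n_0)$ by the arity of the factor $\mathcal C$. The quotients in which this arity is at least $2$ involve only smaller arities of $\mathcal Q$, so they are exact. The remaining quotient is the kernel of $\mathcal Q(n_0)\to\mathcal P(n_0)$. Since $(\mathcal C\circ_\iota\mathcal Q)(n_0)$ is exact, (3.3.3) follows.

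**(3.3.4)** We now prove the theorem. Interchanging $\mathcal P$ and $\mathcal P^!$ if necessary, we may assume that one of the two chosen conditions is $(D^!)$. Suppose that $\mathcal Q(m)$ is not pure for some $m\le n$. Then we are in the situation of (3.2.1) with $\nu=n^3$. There are three cases, according to the other condition.

*The other condition is $(K)$.* This contradicts Proposition 3.2.2.

*The other condition is $(K^!)$.* Then $L(m)$ is exact for $n<m\le n^3$. So the pair chosen in Proposition 3.2.3 has $m\le n$, a contradiction.

*The other condition is $(D)$.* In arities $\le n^3$, the collection $H(\mathcal B/\mathcal C)$ is supported in arities $\le n$, hence in degrees $<n$. By (3.3.2), the collection $HL$ also lies in degrees $<n$ in these arities. On the other hand, (3.3.3) shows that the maximal ratio in Proposition 3.2.3 satisfies $t/m\ge2/n$. Therefore $m\le tn/2<n^2$, again a contradiction.

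So $\mathcal Q\to\mathcal P$ is a quasi-isomorphism in arities $\le n^3$. Filtering away the twisting terms, we see that the maps $\mathcal Q\circ_\iota\mathcal C\to K$ and $\mathcal C\circ_\iota\mathcal Q\to L$ are quasi-isomorphisms in these arities as well. This gives $(K)$ and $(K^!)$.

Finally, in the least arity in which $\mathcal B/\mathcal C$ has homology, so does $L$, by (3.3.2). This gives $(D)$, and Theorem B is proved. ∎

**(3.3.5) Corollary.** *A quadratic operad $\mathcal P$ is Koszul in each of the following cases.*

*a) $\mathbf D(\mathcal P)(m)$ is pure for large $m$, and $\mathcal P\cong\mathcal P^!$.*

*b) $\mathbf D(\mathcal P)(m)$ is pure for large $m$, and $\mathcal P(m)=0$ for large $m$.*

*c) $\mathbf D(\mathcal P^!)(m)$ is pure for large $m$, and there is an $i_0$ such that $H_i^{\mathcal P}(F)=0$ for all $i>i_0$ and all free $\mathcal P$-algebras $F$.*

Part c) should be compared with [GK, Theorem 4.2.5], where all the higher homology of free algebras is required to vanish.

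*Proof:* Part a) is immediate. In b), the collection $H(\mathcal B/\mathcal C)\circ\mathcal P$ vanishes in large arities, so $(K^!)$ holds for large $m$ by (3.3.2).

In c), the collection $HL$ lies in bounded degrees. Hence the ratio $t/m$ attains a maximum on the set of all pairs with $H_tL(m)\ne0$. If $\mathcal Q$ were not pure, this would contradict Proposition 3.2.3 for large $\nu$. ∎

## 4. COUNTEREXAMPLES AND QUESTIONS

### 4.1. The hypotheses of Theorem B.

**(4.1.1) The pair $(K),(K^!)$ is not enough.** Let $\mathcal P$ be the anti-associative operad, defined by the identity $(ab)c+a(bc)=0$. It is self-dual, see [MR]. Going once around the pentagon shows that $\mathcal P(4)=0$. So both Koszul complexes vanish in arities greater than $9$. But $g_{\mathcal P}=x+x^2+x^3$, and
$$g_{\mathcal P}(-g_{\mathcal P}(-x))=x+4x^5+\cdots.$$
Thus $K(5)$ is not exact, and $\mathcal P$ is not Koszul.

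**(4.1.2) Condition $(D)$ alone is not enough.** We use the passage from algebras to operads studied in [Do]. For a connected weight-graded $dg$-algebra $A$, define a non-symmetric operad $\mathcal P_A$ as follows. It is spanned by planar binary trees in which every maximal left comb with $j$ vertices is decorated by an element of $A$ of weight $j$. When grafting joins two left combs, their decorations are multiplied.

If $A$ is quadratic, then so is $\mathcal P_A$. The construction preserves quasi-isomorphisms, by the Künneth formula. It takes a free algebra to a free operad, a generator of weight $j$ becoming a generator of arity $j+1$. So it takes the minimal model of $A$ to the minimal model of $\mathcal P_A$. Hence the bar homology of $\mathcal P_A$ in arity $j+1$ is the weight $j$ part of $\operatorname{Tor}^A(k,k)$.

Let $A$ be the enveloping algebra of the five-dimensional Heisenberg Lie algebra, with centre of weight $2$. Its Chevalley–Eilenberg cochain complex is the cone of multiplication by a symplectic form on $\Lambda(k^4)$. So the groups $\operatorname{Tor}_i^A(k,k)$ are as follows, and vanish for $i>5$.

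| $i$ | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|
| dimension | 4 | 5 | 5 | 4 | 1 |
| weight | 1 | 2 | 4 | 5 | 6 |

Thus $A$ is quadratic. The symmetric operad associated with $\mathcal P_A$ satisfies $(D)$ for all $m\ge8$, but not for $m=5,6,7$. Its dual shows that $(D^!)$ alone is not enough either.

**(4.1.3) The condition $\mathcal P(1)=k$ is needed.** In [GK], the algebra $\mathcal P(1)$ may be any semisimple algebra. Consider the operad with colours $1,\dots,5$ which has one operation $(i,j)\to i+j$ for each ordered pair with $i+j\le5$, subject to anti-associativity. All four of its complexes vanish in arities greater than $5$. In arity $5$ they are those of (4.1.1), so this operad is not Koszul.

### 4.2. Questions.

**(4.2.1)** Three natural strengthenings of Theorem B are not settled here.

(i) Suppose that $(K)$ and $(K^!)$ hold in all large arities and that $\mathcal P$ is not Koszul. Must $\mathcal P$ and $\mathcal P^!$ vanish in large arities, as in (4.1.1)?

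(ii) Is $\mathcal P$ Koszul whenever $\mathbf D(\mathcal P)$ and $\mathbf D(\mathcal P^!)$ both have homology in a bounded range of degrees? This would be a closer analogue of [AP].

(iii) Can the bound $n^3$ be replaced by a linear function of $n$?

## References.

[AP] L. Avramov, I. Peeva, Finite regularity and Koszul algebras, *Amer. J. Math.* **123** (2001), 275–281.

[Ba] J. Backelin, A distributiveness property of augmented algebras and some related homological results, thesis, Stockholm, 1982.

[Do] V. Dotsenko, A Quillen adjunction between algebras and operads, Koszul duality, and the Lagrange inversion formula, arXiv:1606.08222.

[DMR] V. Dotsenko, M. Markl, E. Remm, Non-Koszulness of operads and positivity of Poincaré series, arXiv:1604.08580.

[F] B. Fresse, Koszul duality of operads and homology of partition posets, *Contemp. Math.* **346** (2004), 115–215.

[GK] V. Ginzburg, M. Kapranov, Koszul duality for operads, *Duke Math. J.* **76** (1994), 203–272.

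[LV] J.-L. Loday, B. Vallette, Algebraic operads (Grundlehren Math. Wiss. **346**), Springer, 2012.

[Man] Y. I. Manin, Some remarks on Koszul algebras and quantum groups, *Ann. Inst. Fourier* **37** (1987), 191–205.

[MR] M. Markl, E. Remm, (Non-)Koszulness of operads for $n$-ary algebras, galgalim and other curiosities, arXiv:0907.1505.

[Pi] D. Piontkovski, On the Hilbert series of Koszul algebras, *Funct. Anal. Appl.* **35** (2001), 133–137.

[PP] A. Polishchuk, L. Positselski, Quadratic algebras (University Lecture Series **37**), Amer. Math. Soc., 2005.

[Po] L. Positselski, Relation between the Hilbert series of dual quadratic algebras does not imply Koszulity, *Funct. Anal. Appl.* **29** (1995), 213–217.

[Ro] J.-E. Roos, On the characterisation of Koszul algebras. Four counter-examples, *C. R. Acad. Sci. Paris* **321** (1995), 15–20.

[Va] B. Vallette, Manin products, Koszul duality, Loday algebras and Deligne conjecture, *J. Reine Angew. Math.* **620** (2008), 105–164.
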